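# The number of perfect and diameter perfect Lee codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etzion used product constructions to bound from below the number of perfect and diameter perfect Lee codes in $\mathbb Z_m^n$. We give more productive constructions and prove matching upper bounds for fixed $n$. For diameter perfect codes of distance four we determine the logarithm of the number of codes asymptotically, including the leading constant. For perfect single-error-correcting codes we determine it up to a constant factor. We also prove upper bounds for fixed $m$ and growing $n$. The case $m=4$ improves Avgustinovich's bound on the number of binary perfect codes.

## 1. Introduction

Throughout, $m\ge3$ and $\log=\log_2$. The Lee metric on $G=\mathbb Z_m^n$ is the metric of the graph in which $x$ is adjacent to the points $x\pm e_i$.

- $P(n,m)$ is the number of *perfect codes*: subsets of $G$ meeting every ball of radius one exactly once.
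- $D(n,m)$ is the number of *diameter perfect codes*: subsets of $G$ of size $m^n/(4n)$ with minimum distance at least four.

A recent preprint [7] gives a proof of the Golomb–Welch conjecture, which excludes perfect codes of larger radius in $\mathbb Z^n$ for $n\ge3$. We do not use it.

### Previous results

Golomb and Welch [2] constructed perfect codes of every length. The alphabets that admit linear codes were determined in [3] for perfect codes and in [4] for diameter perfect codes.

Etzion [1] gave two product constructions. For $n=2^rp$ with $p$ an odd prime, the first yields
$$D(n,4p)\ge\prod_{i=1}^r\big((2^ip-1)!\big)^{2^{r-i}}.\tag{1}$$
The logarithm of the right side is $O(n\log^2n)$. The second turns perfect Hamming codes into perfect Lee codes when $2n+1$ is a proper prime power. Horak and AlBdaiwi proved that $\mathbb Z^n$ has uncountably many diameter perfect codes for $n\ge3$ [4], and uncountably many perfect codes when $2n+1$ is composite [5]. These results do not determine the growth of $P$ or $D$, and I know of no earlier matching bounds for general $n$.

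The graph on $\mathbb Z_4^n$ is the binary cube of dimension $N=2n$. Hence $D(n,4)=2B(N-1)$, where $B(N-1)$ counts binary perfect codes of length $N-1$. The best bounds on $B$ that I know are the lower bound of Krotov and Avgustinovich [10], which refines Vasil'ev's [8], and the upper bound of Avgustinovich ([11], as quoted in [10]). They give
$$2^{N/2-\log N}\le \log B(N-1)\le 2^{\,N-\frac32\log N+\log\log(eN)}.\tag{2}$$

### New results

**Theorem 1.** *Let $n\ge2$ and $d=\lfloor n/2\rfloor$. Then $D(n,m)>0$ if and only if $m$ is divisible by $4$ and by every prime factor of $n$. For all such $m$,*
$$\gamma_nm^d\le\log D(n,m)\le\gamma_nm^d+O_n(m^{d-1}\log m),$$
*where*
$$\gamma_n=\begin{cases}1/(2n)&n\text{ even},\\ 1/n&n\ge5\text{ odd},\\ (\log3)/4&n=3.\end{cases}$$

For the parameters of (1), this raises the lower bound on $\log D$ from $O(n\log^2n)$ to $(4p)^{n/2}/(2n)$.

A perfect code has $m^n/(2n+1)$ words, so every prime factor of $2n+1$ must divide $m$. Call such $m$ *admissible*.

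**Theorem 2.** *Let $p$ be the least prime factor of $2n+1$, and let $d=\lfloor n/p\rfloor$. For all admissible $m$,*
$$\frac{\log p+d\log((p-1)!)}{2d+1}\,m^d\le\log P(n,m)\le(2n+1)^{2n}m^d .$$
*The ratio $m^{-d}\log P(n,m)$ converges along $m=j!$. In the first composite case, $2n+1=9$, we have $P(4,m)=6^{m/3}m^{O(1)}$.*

Translations and signed permutations form a group of order $(2m)^nn!$. So for $d\ge1$ the same asymptotics hold for the numbers of inequivalent codes.

**Theorem 3.** *(a) There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $m\ge4$, both $P(n,m)$ and $D(n,m)$ are at most $\exp\big(m^ne^{-cn^{1/3}}\big)$.*

*(b) For $N\ge4$ a power of two,*
$$\log B(N-1)\le 2^{\,N-\sqrt{\pi N/2}+\log N+O(1)}.$$

Part (b) replaces the polynomial saving over $2^N$ in (2) by a factor exponential in $\sqrt N$.

Our constructions adapt ideas of Vasil'ev [8] and Phelps [9]. The main step towards Theorem 1 is a converse (Section 5): all codes fall into few families, and each family is generated by independent switches on disjoint sets.

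We do not determine the limit in Theorem 2 in general. For fixed $m$, a gap remains between the lower bounds and Theorem 3.

## 2. A common formulation

For even $m$, call a word even or odd according to its coordinate sum.

**Lemma 4.** *If $D(n,m)>0$, then $m$ is divisible by $4$ and by every prime factor of $n$. For even $m$, a set $C$ is diameter perfect if and only if it lies in one parity class and every word of the other class has exactly one neighbour in $C$.*

*Proof.* Let $C$ be diameter perfect. Since $4n\mid m^n$, every prime factor of $2n$ divides $m$. In particular the graph is bipartite.

Let $\nu(x)$ count the neighbours of $x$ in $C$. For adjacent $x,y$, the two neighbourhoods are disjoint, and their union has size $4n$ and diameter at most three. Thus $\nu(x)+\nu(y)\le1$. The average of this sum over all translates of the edge is $4n|C|/m^n=1$, so equality always holds. By connectivity, $\nu$ is the indicator of a parity class, as required.

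Conversely, this property excludes distances $1,2,3$ and gives $2n|C|=m^n/2$.

Finally, take a coset of $2G$ on which $\nu=1$. It has $(m/2)^n$ points, and each codeword has zero or two neighbours in it. Hence $m/2$ is even. ∎

We treat two cases together.

- **Case P:** $T=\{0,\pm e_1,\dots,\pm e_n\}$ and $u\equiv1$.
- **Case D:** $T=\{\pm e_1,\dots,\pm e_n\}$ and $u$ is the indicator of the odd words.

Put $(T_kg)(x)=\sum_{t\in T}g(x+kt)$. A *code* is a set $C$, or its indicator $f$, with $T_1f=u$. There are $P(n,m)$ codes in Case P and $D(n,m)/2$ in Case D. From now on $m$ satisfies the relevant divisibility conditions.

Let $p$ be the least prime factor of $|T|$, let $M$ be the product of the distinct prime factors of $|T|$, and put $d=\lfloor n/p\rfloor$. Then $|T|-2dp\in\{0,p\}$.

## 3. Constructions

We regard the one-point space $\mathbb Z_m^0$ as a perfect code.

### Case P

Write $2n+1=p(2d+1)$ and $h=(p-1)/2$, so that $n=h+pd$. Use coordinates $z_1,\dots,z_h$ and $x_{j,a}$, where $1\le j\le d$ and $a\in\mathbb Z_p$. Define $\sigma:G\to\mathbb Z_m^d$ and $\tau:G\to\mathbb Z_p^{d+1}$ by
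$$\sigma_j=\sum_ax_{j,a},\qquad \tau_0=\sum_iiz_i,\qquad\tau_j=\sum_aa\,x_{j,a}.$$
The map $(\sigma,\tau)$ is onto, because $x_{j,0}$ adjusts $\sigma_j$ without changing $\tau$.

Take a perfect code $C'\subset\mathbb Z_m^d$. For each $y\in C'$, independently choose a set $L_y\subset\mathbb Z_p^{d+1}$ that meets every axis-parallel line exactly once. Put
$$C=\{x:\ \sigma(x)\in C',\ \tau(x)\in L_{\sigma(x)}\}.$$
For any $x$, the set $\sigma(x+T)$ is a ball of radius one, so it contains exactly one $y\in C'$. Exactly $p$ points of $x+T$ lie over $y$, and $\tau$ maps them bijectively onto an axis-parallel line. Hence exactly one of them is in $C$, and $C$ is perfect.

Different choices give different codes. There are at least $p((p-1)!)^d$ choices for each $L_y$, namely the sets $\tau_0=a+\sum_j\pi_j(\tau_j)$, where the $\pi_j$ are permutations fixing $0$. The code $C'$ exists by induction and has $m^d/(2d+1)$ words. This proves the lower bound in Theorem 2.

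### Case D

*Length $n=2d$.* Use coordinates $x_j,x'_j$ for $1\le j\le d$. Put $\sigma_j=x_j+x'_j$ and $\tau=\sum_jx'_j\bmod2$. Take a Case D code $C'$ of length $d$ and any function $\ell:C'\to\mathbb Z_2$. Let
$$C=\{x:\ \sigma(x)\in C',\ \tau(x)=\ell(\sigma(x))\}.\tag{3}$$
All its words are even. If $x$ is odd, then $\sigma(x)$ has a unique neighbour $y\in C'$. Two neighbours of $x$ lie over $y$, and they have different values of $\tau$. So $C$ is a code. We obtain $2^{|C'|}=2^{m^d/(2n)}$ codes.

*Length $n=2d+1$.* Add a coordinate $z$, keep $\sigma$, and put $\tau=z+2\sum_jx_j'\bmod4$. Take a *perfect* code $C'$ of length $d$ and a function $\ell:C'\to\mathbb Z_4$ with $\ell(y)\equiv\sum_jy_j\pmod 2$. Define $C$ by (3). Again all its words are even.

If $x$ is odd, then $\sigma(x+T)$ is a ball and contains a unique $y\in C'$. The two neighbours of $x$ over $y$ are even, and their values of $\tau$ differ by $2$. So exactly one has $\tau=\ell(y)$. We obtain $2^{|C'|}=2^{m^d/n}$ codes.

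By induction these two constructions give codes of every length.

*Length $3$.* Here $12\mid m$. Use (3) with $\sigma=x_1+x_2+x_3$, $\tau=x_2+2x_3\bmod 3$, $C'=4\mathbb Z_m$, and any $\ell:C'\to\mathbb Z_3$. An odd word has three neighbours over a single point of $C'$, and their values of $\tau$ are distinct. We obtain $3^{m/4}$ codes.

This proves the existence statement and the lower bound in Theorem 1.

## 4. The Fourier support

The next lemma is the standard dilation lemma for tilings [12, 6]. Its use in decomposing tilings follows the approach of works such as [13].

**Lemma 5.** *Every code satisfies $T_kf=u$ for all $k\ge1$ coprime to $|T|$.*

*Proof.* Suppose this holds for $k$, and let $q\nmid|T|$ be prime. Modulo $q$,
$$T_{kq}f\equiv T_k^qf=T_k^{q-1}u=|T|^{q-1}u\equiv u .$$
In Case D we used that $k$ is odd and $q-1$ is even. Since $T_{kq}f\ge0$ and $u\in\{0,1\}$, we get $T_{kq}f\ge u$. Both sides have sum $|T||C|$, so they are equal. ∎

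Let $\Omega$ be the set of characters $\chi$ of $G$ such that $\sum_{t\in T}\chi(t)^k=0$ for all $k\ge 1$ coprime to $|T|$. By Lemma 5, **the difference of any two codes lies in the span of $\Omega$.**

For any character $\chi$, let $\Pi(\chi)$ be the partition of $T$ according to the value of $\chi(t)^M$. Negation permutes its blocks. A block $S$ is *symmetric* if $S=-S$, and then $\chi(t)^M=\pm1$ on $S$. Let $r(\chi)$ be the number of pairs $\{S,-S\}$ of nonsymmetric blocks.

**Lemma 6.** *(i) At most $(2M(r+1))^nm^r$ characters have $r(\chi)\le r$.*

*(ii) If $\chi\in\Omega$, then every block $S$ of $\Pi(\chi)$ satisfies $\sum_{t\in S}\chi(t)=0$ and $|S|\ge p$. Hence $r(\chi)\le d$.*

*Proof.* (i) There are $m$-th roots of unity $z_1,\dots,z_r$ such that every $\chi(e_i)^M$ lies in $\{\pm1,z_1^{\pm M},\dots,z_r^{\pm M}\}$. Given these roots, each $\chi(e_i)$ has at most $2M(r+1)$ possible values.

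(ii) Let $z_S$ be the value of $\chi^M$ on $S$. Taking $k=1+jM$ gives $\sum_Sz_S^j\sum_{t\in S}\chi(t)=0$ for all $j\ge0$. The $z_S$ are distinct, so each inner sum vanishes by Vandermonde's determinant.

Fix $t_0\in S$. The numbers $\chi(t-t_0)$, $t\in S$, are $M$-th roots of unity with sum zero. By Galois conjugation, their power sums of orders $1,\dots,p-1$ vanish. If $|S|<p$, Newton's identities would make their product zero, which is impossible. ∎

A function in an affine space of dimension $|\Omega|$ is determined by its values on a suitable fixed set of $|\Omega|$ points. So there are at most $2^{|\Omega|}$ codes. Lemma 6 gives $|\Omega|\le(2n+1)^{2n}m^d$, which proves the upper bound in Theorem 2.

## 5. All codes lie in few product families

In Sections 5 and 6 we assume $d\ge1$, and implied constants depend only on $n$.

A *frame* is a partition $\Pi(\chi)$ with $\chi\in\Omega$ and $r(\chi)=d$. By Lemma 6(ii), the possibilities are as follows.

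- In Case P, all blocks have size $p$, and only the block containing $0$ is symmetric.
- In Case D with $n$ even, all blocks have size two and none is symmetric.
- In Case D with $n$ odd, there is either one symmetric block $\{\pm e_i\}$ or one pair $\pm S$ of triples. All other blocks are nonsymmetric of size two.

Thus a frame has at most one symmetric block. All block sizes lie in $[p,2p)$, so no frame refines a different frame.

For a frame $\Pi$, put
$$\Omega_\Pi=\{\chi\in\Omega:\Pi(\chi)=\Pi\},\qquad H_\Pi=\langle t-t':\ t,t'\text{ in the same block of }\Pi\rangle.$$
Let $\Omega_0$ be the set of remaining characters of $\Omega$. By Lemma 6, $|\Omega_0|=O(m^{d-1})$.

Let $E_\Pi$ and $E_0$ be the orthogonal projections onto the spans of $\Omega_\Pi$ and $\Omega_0$. These sets of characters are Galois invariant. Therefore the projections send integer-valued functions to functions with values in $|G|^{-1}\mathbb Z$. By Lemma 6(ii), every function in the image of $E_\Pi$ sums to zero on every translate of every block of $\Pi$.

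Put two codes $f,f'$ in the same *family* if $E_0f=E_0f'$ and $E_\Pi(f'-f)$ is integer-valued for every frame $\Pi$.

**Lemma 7.** *There are $2^{O(m^{d-1}\log m)}$ families.*

*Proof.* The function $E_0f$ is determined by $|\Omega_0|$ of its values. Each lies in $|G|^{-1}\mathbb Z$ and has absolute value at most $\|f\|_2\le|G|$. So there are $2^{O(m^{d-1}\log m)}$ possibilities for $E_0f$.

Fix a code $f$ and a frame $\Pi$. The number of frames is $O(1)$, so it suffices to prove the same bound for the number of functions $E_\Pi(f'-f)\bmod\mathbb Z$ with $E_0f'=E_0f$. These functions lie in the finite group $\mathcal A$ of $MH_\Pi$-invariant functions $G\to|G|^{-1}\mathbb Z/\mathbb Z$.

For each other frame $\Pi'$, choose $t,t'$ in one block of $\Pi'$ but in different blocks of $\Pi$. Put $v=M(t-t')$. The operator $\Delta_vg(x)=g(x+v)-g(x)$ kills the image of $E_{\Pi'}$. If $R$ is the product of these commuting operators, then
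$$RE_\Pi(f'-f)=R(f'-f),$$
which is integer-valued. So our functions lie in the kernel of $R$ on $\mathcal A$.

The size of this kernel is at most the product of the sizes of the kernels of the $\Delta_v$. The kernel of $\Delta_v$ has size $|G|^{I}$, where $I$ is the index of $MH_\Pi+\langle v\rangle$ in $G$. It remains to show that $I=O(m^{d-1})$.

The index $I$ counts the characters $\chi$ that are trivial on this subgroup. For such $\chi$, the partition $\Pi(\chi)$ is strictly coarser than $\Pi$. Each of its nonsymmetric blocks is a union of nonsymmetric blocks of $\Pi$. If there were $2d$ of them, they would be exactly those of $\Pi$. Since $\Pi$ has at most one further block, this would force $\Pi(\chi)=\Pi$. Hence $r(\chi)\le d-1$, and Lemma 6(i) applies. ∎

**Lemma 8.** *Let $\mathcal F$ be a family and $f\in\mathcal F$. Put $X_\Pi=\{E_\Pi(f'-f):f'\in\mathcal F\}$. Then*
$$\mathcal F=\Big\{f+\sum_\Pi w_\Pi:\ w_\Pi\in X_\Pi\Big\}.$$
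*Each $w\in X_\Pi$ equals $1-2f$ on its support. If $\Pi\ne\Pi'$, then members of $X_\Pi$ and $X_{\Pi'}$ have disjoint supports.*

*Proof.* Take any $f_1,f_2\in\mathcal F$. Put $w=E_\Pi(f_2-f_1)$, $g_1=f_1+w$ and $g_2=f_2-w$. These functions are integer-valued. Since $E_\Pi$ is an orthogonal projection, $\langle f_2-f_1,w\rangle=\|w\|^2$. Therefore
$$\|g_1\|^2+\|g_2\|^2=\|f_1\|^2+\|f_2\|^2,\qquad g_1+g_2=f_1+f_2 .$$
As $f_i^2=f_i$, it follows that
$$\sum_x\big(g_1(x)^2-g_1(x)\big)+\sum_x\big(g_2(x)^2-g_2(x)\big)=0 .$$
Every term is nonnegative, so $g_1$ takes only the values $0$ and $1$. Also $T_1w=0$. Hence $g_1$ is a code, and it belongs to $\mathcal F$.

Thus we may replace the $\Pi$-component of any member of $\mathcal F$ by that of any other member. Doing this for one frame at a time gives the product formula.

Each $X_\Pi$ contains $0$. So $f+w$ is a code for $w\in X_\Pi$, which forces $w=1-2f$ on the support of $w$. If $w\in X_\Pi$ and $w'\in X_{\Pi'}$ were both nonzero at $x$, the code $f+w+w'$ would take the value $2-3f(x)\notin\{0,1\}$. ∎

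## 6. The sharp constants

Fix a family $\mathcal F$ and $f=1_C\in\mathcal F$. For a frame $\Pi$ and a coset $F$ of $H_\Pi$, put
$$X_{\Pi,F}=\{w|_F:w\in X_\Pi\},\qquad U_{\Pi,F}=\{x\in F: w(x)=-1\text{ for some }w\in X_\Pi\}.$$
By Lemma 8, the sets $U_{\Pi,F}$ are pairwise disjoint subsets of $C$. Thus
$$\log|\mathcal F|\le\sum_{\Pi,F}\log|X_{\Pi,F}|,\qquad\sum_{\Pi,F}|U_{\Pi,F}|\le|C|.\tag{4}$$
We drop the subscripts when $\Pi$ and $F$ are fixed.

### The upper bound in Theorem 1

We claim that
$$\log|X|\le\kappa\,m^{d-n}|U|,\qquad\text{where }\kappa=4n\gamma_n.\tag{5}$$
Thus $\kappa=2$ for even $n$, $\kappa=4$ for odd $n\ge5$, and $\kappa=3\log3>4$ for $n=3$. We may assume $|X|>1$.

A pair of opposite blocks of size $b$ occupies $b$ coordinates and contributes a factor $m^{b-1}$ to $|H_\Pi|$. A block $\{\pm e_i\}$ contributes $m/2$. So $|F|=m^{n-d}/2$ if $\Pi$ has a symmetric block, and $|F|=m^{n-d}$ otherwise.

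*Suppose all blocks have size two.* For each block $\{t,t'\}$ and each $w\in X$, we have $w(x+t-t')=-w(x)$. Hence $|w|$ is constant on $F$. A nonzero $w$ must therefore equal $(1-2f)|_F$, and it is $-1$ on half of $F$. So $|X|=2$ and $|U|=|F|/2$. A symmetric block occurs only for odd $n$, and (5) follows.

*Suppose there is a triple $\{t_1,t_2,t_3\}$.* Then $n$ is odd. Let $\omega=e^{2\pi i/3}$. For $\chi\in\Omega_\Pi$, the three unit complex numbers $\chi(t_j)$ sum to zero. Hence $(\chi(t_2-t_1),\chi(t_3-t_1))$ is $(\omega,\omega^2)$ or $(\omega^2,\omega)$. For each block $\{t,t'\}$ we have $\chi(t-t')=-1$.

So every $\chi\in\Omega_\Pi$ restricts on $H_\Pi$ to one fixed character $\xi$ or to its conjugate. The order of $\xi$ is $3$ if $n=3$, and $6$ if $n\ge5$. Fix $x_0\in F$. Each $w\in X$ has the form
$$w(x_0+h)=\phi(\xi(h))\quad(h\in H_\Pi),\qquad\phi(\zeta)=a\zeta+b\bar\zeta .$$
It is determined by $(\phi(1),\phi(\omega),\phi(\omega^2))$. This triple has sum zero and entries in $\{0,\pm1\}$, so it is zero or a permutation of $(1,-1,0)$. The sign allowed in each position is prescribed by $f$. Hence at most two nonzero triples occur, and $|X|\le3$.

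A nonzero $w$ equals $-1$ on a third of $F$, so $|U|\ge|F|/3$. This proves (5) if $n=3$ or $|X|=2$.

If $n\ge5$ and $|X|=3$, the two nonzero triples together cover all three positions. Since $\phi(-\zeta)=-\phi(\zeta)$, we then have $|U|=|F|/2$. Now (5) follows from $2\log3<4$.

By (4) and (5), every family satisfies
$$\log|\mathcal F|\le\kappa m^{d-n}\cdot\frac{m^n}{4n}=\gamma_nm^d .$$
Lemma 7 completes the proof of Theorem 1. ∎

### The remaining assertions of Theorem 2

*The case $n=4$.* A frame has blocks $\{0,\pm e_i\}$ and $\pm\{t_1,t_2,t_3\}$, and $|F|=m^3$. As above, the characters in $\Omega_\Pi$, restricted to $H_\Pi$, factor through the map $H_\Pi\to\mathbb Z_3^2$ given by
$$e_i\mapsto(1,0),\qquad t_2-t_1\mapsto(0,1),\qquad t_3-t_1\mapsto(0,2).$$
Thus each $w\in X$ is a $3\times3$ matrix with zero row and column sums. Each cell represents $m^3/9$ points of $F$.

The set $U$ is a union of cells, say $j$ of them. No two share a row or column, since $C$ meets each translate of a block at most once. For $w\in X$, the matrix $1_U+w$ has entries $0,1$ and the same row and column sums as $1_U$. Hence $|X|\le j!\le6^{j/3}$.

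By (4), the numbers $j$ sum to at most $m$, so $|\mathcal F|\le6^{m/3}$. Lemma 7 and Section 3 give $P(4,m)=6^{m/3}m^{O(1)}$.

*Convergence.* Let $\pi:\mathbb Z_{km}^n\to G$ be reduction modulo $m$. Define $H'_\Pi\le\mathbb Z_{km}^n$ by the same generators as $H_\Pi$. In Case P these subgroups have indices $(km)^d$ and $m^d$. So each $\pi^{-1}(F)$ consists of $k^d$ cosets $F'$ of $H'_\Pi$, each mapping onto $F$.

For every pair $(\Pi,F')$, choose $w\in X_{\Pi,\pi(F')}$ and add $(w\circ\pi)1_{F'}$ to $f\circ\pi$. A translate of a block of $\Pi$ lies in a single coset of $H_\Pi'$, so each added function is killed by $T_1$. By Lemma 8, the result is a code, and different choices give different codes. Hence $P(n,km)\ge|\mathcal F|^{k^d}$.

Put $a(m)=m^{-d}\log P(n,m)$ and take a largest family. Lemma 7 gives
$$a(km)\ge a(m)-O(m^{-1}\log m)\quad\text{for all }k\ge1 .$$
Since $a$ is bounded, $a(j!)$ converges to the upper limit of $a(m)$ over admissible $m$. If $d=0$, then $a(j!)$ is bounded, and it is nondecreasing because codes lift. So it also converges. ∎

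## 7. Proof of Theorem 3(a)

We show that almost every value of a code can be predicted from the earlier values. In this section implied constants are absolute, $n$ is large, and functions are real.

Order $\mathbb Z_m$ as $0<1<\dots<m-1$, and order $G$ lexicographically. Let $A$ be the adjacency matrix of the $m$-cycle. Let $a(y)\in\{0,1,2\}$ be the number of neighbours of $y\in\mathbb Z_m$ that precede $y$. The average of $a(y)$ is $1$.

Put $\beta=n^{-1/6}$ and, for $s>0$,
$$\psi_s(\lambda)=\max_{|\theta|\le\beta}\big(\theta\lambda-s\theta^2/2\big).$$
The maximizer $\theta_s$ is the point of $[-\beta,\beta]$ nearest to $\lambda/s$. We have $\psi_s\ge0$, $\psi_s(0)=0$ and $\partial_s\psi_s=-\theta_s^2/2$.

**Lemma 9.** *There are absolute constants $K,c_1>0$ with the following property. Let $n^{2/3}\le s\le(K+3)n^{2/3}$, $y\in\mathbb Z_m$ and $s'=s+2(1-a(y))+K\beta^2$. If $g\in\mathbb R^m$ vanishes before $y$, then for every real $\lambda$,*
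$$e^{\psi_{s'}(\lambda)}g(y)^2\le e^{-c_1\beta^4}\big\langle g,e^{\psi_s(\lambda+A)}g\big\rangle .$$

*Proof.* Write $\theta=\theta_s$ and $a=a(y)$. Put $\eta=1/s$ if $|\theta|\le\beta/2$, and $\eta=0$ otherwise. For $|\mu|\le2$,
$$\psi_s(\lambda+\mu)\ge\psi_s(\lambda)+\theta\mu+\eta\mu^2/2.\tag{6}$$
For $\eta=0$ this follows from the definition. Otherwise, since $s\beta\ge4$, both $\lambda$ and $\lambda+\mu$ lie in the range where $\psi_s(z)=z^2/(2s)$, and equality holds.

Let $\varphi$ equal $1$ at $y$, equal $\theta$ at the earlier neighbours of $y$, and vanish elsewhere. Then $\langle g,\varphi\rangle=g(y)$. The spectrum of $A$ lies in $[-2,2]$, so Cauchy–Schwarz and (6) give
$$g(y)^2\le\big\langle g,e^{\psi_s(\lambda+A)}g\big\rangle\,e^{-\psi_s(\lambda)}Q,\qquad Q=\big\langle\varphi,e^{-\theta A-\eta A^2/2}\varphi\big\rangle .$$
As $m\ge4$, the cycle has no triangles. Therefore
$$\|\varphi\|^2=1+a\theta^2,\quad\langle\varphi,A\varphi\rangle=2a\theta,\quad\langle\varphi,A^2\varphi\rangle=2+O(\theta^2),\quad\langle\varphi,A^3\varphi\rangle=O(|\theta|).$$
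Expanding the exponential gives
$$Q=1+(1-a)\theta^2-\eta+O(\theta^4+|\theta|\eta+\eta^2).$$
For $n$ so large that $K\beta^2\le1$, we have $|s'-s|\le3$. Between $s$ and $s'$ the maximizer is then $\theta(1+O(1/s))$, so
$$\psi_{s'}(\lambda)-\psi_s(\lambda)=-(s'-s)\theta^2/2+O(\theta^2/s).$$
On adding these estimates, the terms $(1-a)\theta^2$ cancel. With a constant $C_0$ independent of $K$,
$$\psi_{s'}(\lambda)-\psi_s(\lambda)+\ln Q\le-K\beta^2\theta^2/2-\eta+C_0(\beta^2\theta^2+\beta\eta).$$
Take $K=2C_0+2$, and $n$ so large that $C_0\beta\le1/2$. The right side is then at most $-\beta^2\theta^2-\eta/2$. By the choice of $\eta$, this is at most $-\beta^4/(2K+6)$. ∎

Let $A_j$ be the adjacency matrix of $\mathbb Z_m^j$. Differences of codes lie in $W=\ker(A_n-\lambda_0)$, where $\lambda_0=-1$ in Case P and $\lambda_0=0$ in Case D.

Call $x\in G$ *good* if all partial sums $\sum_{i\le j}2(1-a(x_i))$ have absolute value at most $n^{2/3}$. By Hoeffding's inequality, the proportion of points that are not good is at most $2ne^{-n^{1/3}/8}$.

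We claim that if $x$ is good and $w\in W$ vanishes before $x$, then
$$w(x)^2\le\varepsilon\|w\|^2,\qquad\varepsilon=e^{-c_1n^{1/3}}.\tag{7}$$
To prove this, put $w_j=w(x_1,\dots,x_j,\cdot)$ and
$$s_j=2n^{2/3}+jK\beta^2+\sum_{i\le j}2(1-a(x_i)),\qquad\Phi_j=\big\langle w_j,e^{\psi_{s_j}(A_{n-j}-\lambda_0)}w_j\big\rangle .$$
Every $s_j$ lies in the range of Lemma 9. Expand $w_{j-1}=\sum_\nu g_\nu\otimes v_\nu$, where $(v_\nu)$ is an orthonormal eigenbasis of $A_{n-j}-\lambda_0$ with eigenvalues $\mu_\nu$. Each $g_\nu$ vanishes before $x_j$, and
$$\Phi_{j-1}=\sum_\nu\big\langle g_\nu,e^{\psi_{s_{j-1}}(\mu_\nu+A)}g_\nu\big\rangle,\qquad \Phi_j=\sum_\nu e^{\psi_{s_j}(\mu_\nu)}g_\nu(x_j)^2.$$
Lemma 9 gives $\Phi_j\le e^{-c_1\beta^4}\Phi_{j-1}$. Since $\Phi_0=\|w\|^2$ and $\Phi_n\ge w(x)^2$, inequality (7) follows.

Let $W_x$ be the subspace of $W$ vanishing before $x$. Let $V_x$ be the orthogonal complement in $W_x$ of the functions that also vanish at $x$. Then $W$ is the orthogonal direct sum of the $V_x$, and a member of $V_x$ is determined by its value at $x$.

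Fix a code $f_0$. For any code $f$, write $w=f-f_0=\sum_xw^x$ with $w^x\in V_x$. Then
$$w(x)=w^x(x)+\sum_{y<x}w^y(x).\tag{8}$$
By induction, the last sum is determined by the values of $w$ before $x$. By (7),
$$\sum_{x\text{ good}}w^x(x)^2\le\varepsilon\|w\|^2\le\varepsilon m^n.$$
Let $Z$ consist of the points that are not good or have $|w^x(x)|\ge1/2$. Then $|Z|\le\alpha m^n$, where $\alpha=4\varepsilon+2ne^{-n^{1/3}/8}$.

Outside $Z$, the value $w(x)$ is the integer nearest to the sum in (8). So $Z$ and $f|_Z$ determine $f$. The number of codes is therefore at most
$$\sum_{j\le\alpha m^n}\binom{m^n}{j}2^j\le(2e/\alpha)^{\alpha m^n}.$$
This proves part (a). ∎

## 8. Proof of Theorem 3(b)

We use the following result.

**Reverse Minkowski theorem** (Regev and Stephens-Davidowitz [14, Theorem 1.2], rescaled). *Let $\Lambda$ be a lattice of rank $\rho$ such that $\det\Lambda'\ge\lambda^{\operatorname{rank}\Lambda'}$ for every sublattice $\Lambda'$. Then the number of vectors in $\Lambda$ of length at most $r$ is at most*
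$$\tfrac32\exp\big(100\pi(\ln\rho+2)^2r^2/\lambda^2\big).$$

Identify $\mathbb Z_4^n$ with the cube $\{0,1\}^N$, where $N=2n$. The kernel $W$ of its adjacency matrix has dimension $\rho=\binom{2n}{n}$ and orthonormal basis
$$b_S(x)=\prod_{i\in S}(x_i-\tfrac12),\qquad|S|=n .$$
Let $\Lambda$ be the lattice of integer-valued functions in $W$. It has rank $\rho$. The difference of two Case D codes is a vector of $\Lambda$ of squared length at most $2|C|=2^N/N$.

**Step 1: the determinant.** A multilinear polynomial is integer-valued on the cube exactly when its coefficients are integers. The coefficient of $\prod_{i\in R}x_i$ in $\sum_Sa_Sb_S$ is $(-\frac12)^{n-|R|}L_R(a)$, where $L_R(a)=\sum_{S\supseteq R}a_S$. So $\Lambda$ is isometric to
$$\{a\in\mathbb Z^\rho:\ 2^{n-|R|}\text{ divides }L_R(a)\text{ whenever }|R|\le n\}.$$

We bound its index using ballot sets, a familiar tool for inclusion matrices [16]. Call $R=\{r_1<\dots<r_j\}\subset\{1,\dots,N\}$ a *ballot set* if $r_i\ge2i$ for all $i$. By the ballot theorem, for $j\le n$ there are $\binom Nj$ ballot sets of size at most $j$.

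Given a ballot set $R$, let $l_i$ be the $i$-th smallest element outside $R$. Then $l_i<r_i$. Choose a set $Y$ of $n-j$ elements outside all the pairs $\{l_i,r_i\}$. Consider the $2^j$ sets consisting of $Y$ and one element from each pair. Let $a^R$ equal $(-1)^k$ on such a set if it contains $k$ of the $l_i$, and let $a^R$ vanish on all other sets.

Then $L_R(a^R)=1$, and $L_{R'}(a^R)=0$ unless $R'$ meets every pair. If $R'\ne R$ meets every pair, then either $|R'|>|R|$, or $R'$ has the same size and a smaller sum of elements. So the matrix $(L_{R'}(a^R))$ indexed by ballot sets is unitriangular in a suitable order.

It follows that the forms $L_R$, for ballot sets $R$, can be given arbitrary integer values simultaneously. Hence
$$\log\det\Lambda\ge\sum_{R\text{ ballot}}(n-|R|)=\sum_{j<n}\binom Nj=\frac{4^n-\rho}2 .$$
Put $\lambda=(\det\Lambda)^{1/\rho}$. Since $\rho\le4^n/\sqrt{\pi n}$, we obtain
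$$\lambda^2\ge2^{\sqrt{\pi n}-1}.\tag{9}$$

**Step 2: sublattices.** The automorphism group of the cube acts orthogonally on $W$ and preserves $\Lambda$. The action is irreducible, because translations act on the $b_S$ by distinct characters and coordinate permutations permute the $b_S$ transitively.

We now use the standard stability argument (see [15]). Let $\mu$ be the minimum of $(\det\Lambda')^{1/\operatorname{rank}\Lambda'}$ over nonzero sublattices. It is attained because squared determinants are positive integers. Choose a minimizer $\Lambda_1$ of largest rank, and let $\Lambda_2$ be its image under any automorphism of the cube. The standard inequality
$$\det(\Lambda_1\cap\Lambda_2)\det(\Lambda_1+\Lambda_2)\le\det\Lambda_1\det\Lambda_2,$$
with $\det\{0\}=1$, shows that $\Lambda_1+\Lambda_2$ is also a minimizer. By maximality of the rank, $\Lambda_1$ and $\Lambda_2$ have the same span. By irreducibility, this span is $W$. Hence $\mu\ge\lambda$, and the hypothesis of the reverse Minkowski theorem holds.

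**Step 3: counting.** Apply that theorem with $r^2=2^N/N$. Using (9) and $\ln\rho\le N$, we get
$$\log B(N-1)=O\big(N^2\cdot 2^NN^{-1}\cdot2^{-\sqrt{\pi N/2}}\big).$$
This is part (b). ∎
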